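\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{\sc Remark}[section]
\newtheorem{example}{\sc Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ord}{\mathrm{ord}}

\title{\large\textbf{On the higher $\lambda$-invariants of tamely ramified\\ pro-$p$ Galois groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace*{-13mm}
\renewcommand{\abstractname}{}
\begin{abstract}{\footnotesize
\noindent\textbf{Abstract.}
Let $p$ be an odd prime number, and $G_S$ the Galois group of the maximal pro-$p$-extension unramified outside a finite set $S$ of tame primes over the cyclotomic $\Z_p$-extension of a number field $k$. We prove a closed formula for the $\Z_p$-ranks of all the lower central quotients of $G_S$, valid when $S$ comes from a modulus outside a set of density zero. Here $k$ is the rational number field, or any number field without nontrivial $p$-th roots of unity whose unramified Iwasawa module is finite. For these $S$, we also determine the eigenvalues of the Galois action on every quotient, and show that $G_S$ is not finitely presented. The ranks grow exponentially for every $S$ with sufficiently many ramified primes. Four primes congruent to $1$ modulo $p$ suffice for $k=\Q$.
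}\end{abstract}

%------------------------------------------------------------------------------
\section{Introduction}

Let $p$ be an odd prime number, $k$ a number field, and $k_\infty/k$ the cyclotomic $\Z_p$-extension with Galois group $\varGamma$. For a finite set $S$ of primes of $k$ not lying over $p$, let $\widetilde L_S$ be the maximal pro-$p$-extension of $k_\infty$ unramified outside $S$, and put $G_S=\Gal(\widetilde L_S/k_\infty)$. The closed lower central series $G_S=C_1\supset C_2\supset\cdots$ gives the $\varGamma$-modules and the invariants
\[
X_S^{(n)}=C_n/C_{n+1},\qquad \lambda_S^{(n)}=\dim_{\Q_p}(X_S^{(n)}\otimes_{\Z_p}\Q_p)\qquad(n\ge1).
\]
The first module $X_S=X_S^{(1)}$ is the tamely ramified Iwasawa module. The higher invariants were introduced for $S=\emptyset$ by Ozaki \cite{Oza07}, who used them to extend Iwasawa's class number formula to the nilpotent quotients of $p$-class field towers.

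For $n=1$, Itoh, Mizusawa and Ozaki \cite{IMO} computed $\lambda_S^{(1)}$ over $\Q$, and $\lambda_S^{(1)}-\lambda_\emptyset^{(1)}$ over imaginary quadratic fields, by means of the Baker--Brumer theorem. Itoh \cite{Itoh} extended this to abelian fields (cf.\ also \cite{Jau}). For $n\ge2$, the explicit descriptions of $G_S$ in the literature concern mainly small groups, such as abelian or metacyclic ones (\cite{IM14}, \cite{MO13}, \cite{Sha08} etc.). The larger group $\Gal(\widetilde L_S/k)$ is finitely presented, and has cohomological dimension $2$ for certain $S$ (\cite{BLM}, \cite{Miz19}, \cite{Salle}). It has been asked whether $G_S$ itself is finitely presented (cf.\ \cite{MO13}, \cite{Oza07}). To our knowledge, the sequence $(\lambda_S^{(n)})_{n \ge 1}$ has not been determined in any case where it has infinitely many nonzero terms.

In this paper, we determine the whole sequence for almost all $S$. Only primes $v$ of norm $Nv\equiv1\pmod p$ can ramify in $\widetilde L_S/k_\infty$, so \emph{we always assume that $S$ consists of such primes}. Put $d=r_1+r_2$, the number of infinite places of $k$. Let $P_v$ be the number of primes of $k_\infty$ over $v$, and arrange the numbers $P_v$ $(v\in S)$ as $P_1\ge P_2\ge\cdots\ge P_{|S|}$. When $|S|>d$, put
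\[
P=P_{d+1},\qquad \lambda=\sum_{i>d}P_i .
\]
Let $\kappa:\varGamma\to1+p\Z_p$ be the pro-$p$ part of the cyclotomic character, and choose the generator $\gamma$ of $\varGamma$ such that $q=\kappa(\gamma)$ has the form $1+p^e$. For a nonzero integral ideal $\m$ of $k$, put $S(\m)=\{\,v\mid\m\ :\ Nv\equiv1\pmod p\,\}$. ``Almost all $\m$'' refers to natural density with respect to the norm. Our results are as follows.

\begin{theorem}\label{main}
Assume that $\mu_p\not\subset k$ and that $X_\emptyset$ is finite. Then, for almost all $\m$, the set $S=S(\m)$ has more than $d$ elements and satisfies the following.

{\em (i)} We have
\[
\prod_{n\ge1}(1-t^n)^{\lambda_S^{(n)}}=1-\lambda t+dP\,\frac{t^2}{1-t}.
\]
Equivalently, if $\alpha,\beta$ are the roots of $z^2-(\lambda+1)z+\lambda+dP$ and $\mu$ is the M\"obius function, then
\[
\lambda_S^{(n)}=\frac1n\sum_{m\mid n}\mu(n/m)(\alpha^m+\beta^m-1)\qquad\text{for all $n\ge1$.}
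\]

{\em (ii)} The action of $\gamma$ on $X_S^{(n)}\otimes\overline\Q_p$ is semisimple, with eigenvalues of the form $q^n\zeta$, $\zeta\in\mu_P$. Their multiplicities $\lambda(n,\zeta)$ are determined by the identity
\[
\prod_{n,\zeta}(1-[\zeta]t^n)^{\lambda(n,\zeta)}
=1-t\sum_{i>d}\ \sum_{\zeta\in\mu_{P_i}}[\zeta]+\frac{d\,t^2}{1-t}\sum_{\zeta\in\mu_P}[\zeta]
\]
of power series over the group ring $\Z[\mu_P]$.

{\em (iii)} The enveloping algebra of the graded Lie algebra $\bigoplus_nX_S^{(n)}\otimes\Q_p$ has global dimension $2$, and exactly $dP$ minimal relations in each degree $n\ge2$. The pro-$p$ group $G_S$ is finitely generated but not finitely presented.
\end{theorem}

\begin{remark}
The hypotheses hold for $k=\Q$ and every odd $p$. In this case $d=1$, and the case $n=1$ of (i) is the formula $\lambda_S^{(1)}=\sum_vP_v-\max_vP_v$ of \cite{IMO}. Thus the higher invariants involve just one further number, the second largest $P_v$. Greenberg's conjecture \cite{Gre76} predicts that the hypotheses hold for every totally real field.
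\end{remark}

\begin{example}\label{ex}
If $p=3$, $k=\Q$ and $S=\{7,13,61,109,379\}$, then (i)--(iii) hold with $\lambda=12$ and $P=9$, and $\lambda_S^{(n)}=12,\ 57,\ 455,\ 3780,\ \ldots$ for $n=1,2,3,4,\ldots$.
\end{example}

\begin{theorem}\label{growth}
Let $k$ be as in Theorem \ref{main}, and let $S$ be any set with $s=|S|\ge(1+\sqrt d)^2$. Then $\lambda_S^{(n)}>0$ for all $n$, and
\[
\limsup_{n\to\infty}\,(\lambda_S^{(n)})^{1/n}\ \ge\ \frac{s-d+1+\sqrt{(s-d+1)^2-4s}}2\ \ge\ \sqrt s .
\]
\end{theorem}

\begin{remark}
In contrast with the case $n=1$ over $\Q$, we do not obtain an exact formula for every $S$. The cases $p=2$ and $\mu_p\subset k$ are not treated.
\end{remark}

In Section 2, we grade the completed group algebra of $G_S$ by the eigenvalues of $\gamma$, as in the theory of weighted completions \cite{HM}. Each eigenvalue carries at most $d$ relations. The Golod--Shafarevich argument \cite{GS} then gives Theorem \ref{growth}, and reduces Theorem \ref{main} to an upper bound (Lemma \ref{reduce}). In Section 3, we derive this bound from finitely many conditions on abelian extensions of $k_\infty$ (Theorem \ref{key}). This is the main step. The point is that primes with large $P_v$ create large denominators, which dominate the relations in all degrees at once, so that no transcendence theorem is needed. The final count by leading words is Anick's method \cite{Ani}, which was brought into the study of tame Galois groups by Labute \cite{Lab}. In Section 4, we verify the conditions for almost all $\m$. Section 5 treats an explicit family for $p=3$.

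%------------------------------------------------------------------------------
\section{Preliminaries}

From now on, $k$ satisfies the hypotheses of Theorem \ref{main}, and $S\neq\emptyset$. Put $G=G_S$ and $\mathcal G=\Gal(\widetilde L_S/k)$. We fix a lift of $\gamma$ to $\mathcal G$, so that $\mathcal G=G\rtimes\varGamma$. Let $k_n$ be the $n$-th layer of $k_\infty/k$, and $v_p$ the valuation with $v_p(p)=1$. Put $\varLambda=\Z_p[[\varGamma]]$. For $f\in\varLambda$ and $z\in\overline\Q_p$ with $v_p(z-1)>0$, we write $f(z)$ for the value of $f$ at $\gamma=z$.

For $v\in S$, put $n_v=v_p(Nv-1)$ and $Q_v=q^{P_v}$. Then $P_v=p^{n_v-e}$ and $v_p(Q_v-1)=n_v$. Choose a prime of $\widetilde L_S$ over $v$, a generator $\tau_v\in G$ of its inertia group, and an element $g_v\gamma^{P_v}$ $(g_v\in G)$ of its decomposition group. The tame relation is
\begin{equation}\label{tame}
(g_v\gamma^{P_v})\,\tau_v\,(g_v\gamma^{P_v})^{-1}=\tau_v^{Q_v}.
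\end{equation}
The $\tau_v$ generate a $\varLambda$-submodule of finite index in $X_S$. Hence $X_S$ is finitely generated over $\Z_p$, and $G$ is finitely generated.

Let $X_S'$ be the quotient of $X_S$ by the decomposition groups at the primes over $p$, and put $|X'_\emptyset|=p^a$. Let $\mathcal E=\varprojlim O_{k_n}[1/p]^\times\otimes\Z_p$, the limit being taken with respect to the norms. The module $\varprojlim(O_{k_n}/v)^\times\otimes\Z_p$ is induced from the character $\kappa$ of $\varGamma^{P_v}$ (cf.\ \cite{IMO} Lemma 2.1). So class field theory gives the exact sequence
\begin{equation}\label{ray}
\mathcal E\longrightarrow\bigoplus_{v\in S}\varLambda/(\gamma^{P_v}-Q_v)\longrightarrow X_S'\longrightarrow X'_\emptyset\longrightarrow0,
\end{equation}
in which the element $1$ of the $v$-th summand is sent to $\tau_v$. For $c\ge1$, put $\varLambda_c=\varLambda/(p^c,\gamma^{p^c}-1)$.

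\begin{lemma}\label{units}
$\mathcal E\simeq\varLambda^d$, and the kernel of $\mathcal E\otimes_\varLambda\varLambda_c\to k_c^\times/k_c^{\times p^c}$ has order dividing $p^a$.
\end{lemma}

\begin{proof}
This is standard (cf.\ \cite{NSW} Chapter XI). Put $\mathbf H^i=\varprojlim H^i(O_{k_n}[1/p],\Z_p(1))$. Then $\mathbf H^1=\mathcal E$, and there is an exact sequence $0\to X'_\emptyset\to\mathbf H^2\to\bigoplus\Z_p\to\Z_p\to0$, where the sum runs over the primes of $k_\infty$ above $p$. For $c\ge0$, descent shows that $\gamma^{p^c}-1$ is injective on $\mathcal E$ and that
\[
0\to\mathcal E/(\gamma^{p^c}-1)\to O_{k_c}[1/p]^\times\otimes\Z_p\to(\mathbf H^2)^{\varGamma^{p^c}}\to0
\]
is exact. If $k$ has $s_p$ primes over $p$, the last two terms for $c=0$ have ranks $d-1+s_p$ and $s_p-1$. As $\mu_p\not\subset k$, we get $\mathcal E/(\gamma-1)\simeq\Z_p^d$, and hence $\mathcal E\simeq\varLambda^d$. By the snake lemma, the kernel in question is a subquotient of the torsion subgroup $X'_\emptyset$ of $\mathbf H^2$.
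\end{proof}

Fix a basis of $\mathcal E$. The $v$-component of the first map of (\ref{ray}) is then given by a column vector, of which we fix a lift $u_v\in\varLambda^d$.

Put $E=\Q_p(\mu_{P_1})$, with ring of integers $O$, and $V=X_S\otimes E$. By (\ref{tame}), $\gamma^{P_1}$ acts on $V$ as $q^{P_1}$. Let $I$ be the augmentation ideal of $\Z_p[[G]]$, and put
\[
\widehat A=\varprojlim_n\ (\Z_p[[G]]/I^n)\otimes_{\Z_p}E .
\]
The group $\mathcal G$ acts on $\widehat A$ by conjugation. On $(I^n/I^{n+1})\otimes E$, which is a quotient of $V^{\otimes n}$, the element $\gamma^{P_1}$ acts as $q^{nP_1}$. These scalars are distinct. Therefore $\widehat A=\prod_{n\ge0}A_n$, where $A_n\simeq(I^n/I^{n+1})\otimes E$ is the $q^{nP_1}$-eigenspace of $\gamma^{P_1}$. The graded algebra $A=\bigoplus A_n$ is generated by $A_1=V$. We write $\xi_n$ for the component of degree $n$ of an element $\xi$. A subscript $(n,\zeta)$ denotes the $q^n\zeta$-eigenspace of $\gamma$, and we put $V_\zeta=A_{1,\zeta}$.

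By Quillen's theorem \cite{Qui}, $A$ is the enveloping algebra of $\bigoplus X_S^{(n)}\otimes E$. (In degrees $\le n$, this concerns only $G/C_{n+1}$. Modulo its finite torsion subgroup, this is an open subgroup of a unipotent group over $\Q_p$, so the proof for discrete groups applies.) Hence the Hilbert series of $A$ is
\begin{equation}\label{PBW}
H_A(t)=\sum_{n\ge0}(\dim A_n)t^n=\prod_{n\ge1}(1-t^n)^{-\lambda_S^{(n)}} .
\end{equation}
Inequalities between power series are meant coefficientwise. Let $\mathcal I$ be the image of $I$ in $\widehat A$, and put $m_\zeta=|\{v\in S:\zeta^{P_v}=1\}|$.

\begin{lemma}\label{linear}
We have $V=X'_S\otimes E$, and $V_\zeta$ is the cokernel of the map $E^d\to E^{m_\zeta}$ whose coordinates are given by the vectors $u_v(q\zeta)$ with $\zeta^{P_v}=1$. Moreover,
\begin{equation}\label{lin}
p^a\mathcal I\subset\sum_{v\in S}\varLambda\cdot(\tau_v-1)+\mathcal I^2,\qquad
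\sum_{v\in S}u_v\cdot(\tau_v-1)\in(\mathcal I^2)^{\oplus d}.
\end{equation}
\end{lemma}

\begin{proof}
A decomposition group $D\subset\mathcal G$ at a prime over $p$ is abelian, since it belongs to the composite of a cyclotomic and an unramified extension. It contains an element $g\gamma^m$ with $g\in G$ and $m$ a positive multiple of $P_1$. This element acts on $(I^n/I^{n+1})\otimes E$ as $q^{nm}\ne1$ for $n\ge1$, and fixes $\sigma-1$ for each $\sigma\in D\cap G$. So $\sigma=1$ in $\widehat A$. Hence $V=X'_S\otimes E$, and the surjection $X_S\simeq I/I^2\to\mathcal I/\mathcal I^2$ factors through $X'_S$. All the claims now follow from (\ref{ray}).
\end{proof}

Write $A=\mathsf T/J$, where $\mathsf T$ is the tensor algebra of $V$, and let $R=J/(VJ+JV)$ be the space of minimal relations. It lies in degrees $\ge2$.

\begin{lemma}\label{relations}
We have $\dim R_{n,\zeta}\le d$ for all $n$ and $\zeta$. If $\dim R=\infty$, then $G$ is not finitely presented.
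\end{lemma}

\begin{proof}
Let $n\ge2$, and let $\chi$ be the one-dimensional $E$-representation of $\varGamma$ with $\chi(\gamma)=q^n\zeta$. We use continuous cohomology and write $h^i=\dim H^i$.

Let $\rho$ be a nonzero linear form on $R_{n,\zeta}$, and $J_\rho$ the kernel of $J\to R_{n,\zeta}\to E$. The surjection
\[
\mathsf T/(J_\rho+\mathsf T_{>n})\longrightarrow A/A_{>n}
\]
has kernel $\chi$, which is annihilated by $V$ on both sides. On the groups of elements with constant term $1$, it induces a $\varGamma$-equivariant central extension. Pulling back to $G$ and taking the semidirect product with $\varGamma$, we obtain a class in $H^2(\mathcal G,\chi)$ which depends linearly on $\rho$. Suppose that its restriction to $G$ vanishes. Then $G\to(A/A_{>n})^\times$ lifts continuously, and the lift extends to an algebra section of the above surjection. This section is surjective, because $\mathsf T$ is generated in degree $1$ and $n\ge2$. That is a contradiction.

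Thus $\dim R_{n,\zeta}\le h^2(\mathcal G,\chi)$, and the duals of the $R_{n,\zeta}$ embed in distinct eigenspaces of $H^2(G,E)$. The latter space has finite dimension if $G$ is finitely presented. It remains to show that $h^2(\mathcal G,\chi)\le d$.

Let $\mathcal F$ be the Galois group of the maximal extension of $k$ unramified outside $S$, $p$ and $\infty$, and put $\mathcal N=\mathrm{Ker}(\mathcal F\to\mathcal G)$. Since $\chi\neq1$ and $\chi$ does not occur in $V$, we have $H^1(\mathcal G,\chi)=0$. So
\[
0\to H^1(\mathcal F,\chi)\to\Hom_{\mathcal F}(\mathcal N,\chi)\to H^2(\mathcal G,\chi)\to H^2(\mathcal F,\chi)
\]
is exact. For a prime $\mathfrak p\mid p$ of $k$, let $\mathcal F_{\mathfrak p}$ be the absolute Galois group of $k_{\mathfrak p}$, and let $\mathcal N_{\mathfrak p}$ and $D_{\mathfrak p}$ be the kernel and the image of $\mathcal F_{\mathfrak p}\to\mathcal G$. The maximality of $\widetilde L_S$ shows that $\Hom_{\mathcal F}(\mathcal N,\chi)$ injects into $\bigoplus_{\mathfrak p}\Hom_{\mathcal F_{\mathfrak p}}(\mathcal N_{\mathfrak p},\chi)$. The group $D_{\mathfrak p}$ is abelian and acts nontrivially on $\chi$, so $H^i(D_{\mathfrak p},\chi)=0$ for all $i$. Hence $\Hom_{\mathcal F_{\mathfrak p}}(\mathcal N_{\mathfrak p},\chi)\simeq H^1(\mathcal F_{\mathfrak p},\chi)$. This has dimension $[k_{\mathfrak p}:\Q_p]$, since the restriction of $\chi$ to $\mathcal F_{\mathfrak p}$ is neither trivial nor cyclotomic. Finally, Tate's global Euler characteristic formula gives $h^1(\mathcal F,\chi)-h^2(\mathcal F,\chi)=r_2$. Therefore $h^2(\mathcal G,\chi)\le[k:\Q]-r_2=d$.
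\end{proof}

Lifting $R$ to a $\gamma$-stable subspace of $J$, we have the usual exact sequence
\begin{equation}\label{res}
A\otimes R\to A\otimes V\to A\to E\to0 ,
\end{equation}
which is compatible with $\gamma$. It gives the Golod--Shafarevich inequality
\begin{equation}\label{GS}
\big(1-(\dim V)t+H_R(t)\big)H_A(t)\ge1 ,
\end{equation}
with equality if and only if the first map of (\ref{res}) is injective.

\begin{proof}[Proof of Theorem \ref{growth}]
By Lemma \ref{linear}, the $q$-eigenspace of $V$ has a quotient of dimension $s-d$. Divide $A$ by the ideal generated by the kernel of the projection of $V$ onto this quotient. Only the relations with $\zeta=1$ survive, so the resulting algebra $A'$ has at most $d$ relations in each degree. The inequality (\ref{GS}) for $A'$ yields
\[
\frac{1-(s-d+1)t+st^2}{1-t}\,H_{A'}(t)=\Big(1-(s-d)t+\frac{d\,t^2}{1-t}\Big)H_{A'}(t)\ge1 .
\]
The assumption on $s$ gives $s-d+1\ge2\sqrt s$, and the numerator takes the value $d>0$ at $t=1$. So the numerator is $(1-\alpha't)(1-\beta't)$ with real $\alpha'\ge\beta'>1$. Hence
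\[
H_A(t)\ge H_{A'}(t)\ge\frac{1-t}{(1-\alpha't)(1-\beta't)}\ge\frac1{1-\alpha't}.
\]
By (\ref{PBW}), the radius of convergence of $\sum\lambda_S^{(n)}t^n$ is at most $1/\alpha'$. No $\lambda_S^{(n)}$ vanishes, because the Lie algebra is generated in degree $1$ and has infinite dimension.
\end{proof}

For $|S|>d$, put $r(t)=dPt^2/(1-t)$ and $F(t)=1-\lambda t+r(t)$.

\begin{lemma}\label{reduce}
Suppose that $|S|>d$, that $\dim V_\zeta=\max\{m_\zeta-d,0\}$ for all $\zeta$, and that $H_A(t)\le F(t)^{-1}$. Then {\em (i)--(iii)} of Theorem \ref{main} hold for $S$.
\end{lemma}

\begin{proof}
We have $\dim V_\zeta=|\{i>d:\zeta\in\mu_{P_i}\}|$. Hence $\dim V=\lambda$, and only $\zeta\in\mu_P$ occur in $\mathsf T$. By Lemma \ref{relations}, $H_R\le r$. If $K(t)$ is the Hilbert series of the kernel of the first map of (\ref{res}), then
\[
H_A=F^{-1}\big(1+K+(r-H_R)H_A\big).
\]
Since $F^{-1}\ge H_A\ge1$, this forces $K=0$, $H_R=r$ and $H_A=F^{-1}$. Now (i) follows from (\ref{PBW}) and M\"obius inversion. The sequence (\ref{res}) is a minimal free resolution of length $2$, which gives (iii) in view of Lemma \ref{relations}. Moreover $\dim R_{n,\zeta}=d$ for all $n\ge2$ and $\zeta\in\mu_P$. Counting each eigenspace separately in (\ref{res}) and in the Poincar\'e--Birkhoff--Witt theorem, we obtain (ii).
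\end{proof}

%------------------------------------------------------------------------------
\section{A criterion for the formula}

In this section, we prove the following key theorem. We write $\Z_p(\kappa)$ for $\Z_p$ with $\gamma$ acting as $q$.

\begin{theorem}\label{key}
Suppose that $|S|>d$, and that there are disjoint nonempty subsets $W,S_0\subset S$ and an integer $b\ge0$ with the following properties.
\begin{enumerate}
\item[{\em (a)}] $V_\zeta=0$ for $\zeta\notin\mu_P$.
\item[{\em (b)}] For each $\zeta\in\mu_P$, there is a set $W_\zeta\subset W$ of $d+1$ primes $v$ with $\zeta^{P_v}=1$ such that, for every $d\times d$ minor $\varDelta$ of $(u_v)_{v\in W_\zeta}$, the number $v_p(\varDelta(q^n\zeta))$ is at most $b$ and is independent of $n\ge1$.
\item[{\em (c)}] There are $\varLambda$-homomorphisms $\psi_v:X'_{S_0}\to\Z_p(\kappa)$ $(v\in W)$ such that $\psi_v(g_v)=1$ and $\psi_v(g_{v'})=0$ for $v'\in W\setminus\{v\}$.
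\item[{\em (d)}] $2n_-\ge n_++n_0+a+4b+2$, where $n_-=\min_{v\in W}n_v$, $n_+=\max_{v\in W}n_v$ and $n_0=\max_{v\in S_0}n_v$.
\end{enumerate}
Then {\em (i)--(iii)} of Theorem \ref{main} hold for $S$.
\end{theorem}

We assume (a)--(d) in the rest of this section. Put
\[
h=n_++a+2b+1,\qquad\theta=h+2b+1 .
\]
Then
\begin{equation}\label{const}
2n_--n_0\ge\theta,\qquad n_-+h\ge\theta,\qquad 2h-a=\theta+n_+,\qquad h-a\ge n_+ .
\end{equation}

We first pass to a quotient of $A$. Let $\varDelta_{\zeta,v}\in\varLambda$ $(v\in W_\zeta)$ be the minor obtained by omitting the column $u_v$, with the usual alternating signs, so that $\sum_{v\in W_\zeta}\varDelta_{\zeta,v}u_v=0$. By Lemma \ref{linear}, there is a linear form $\varphi_\zeta:V\to V_\zeta\to E$ such that
\[
\varphi_\zeta(\tau_v)=\varDelta_{\zeta,v}(q\zeta)\quad(v\in W_\zeta),\qquad\varphi_\zeta(\tau_v)=0\quad(v\notin W_\zeta).
\]
By (\ref{ray}), it maps $X'_S$ into $p^{-a}O$. We also regard the $\psi_v$ as linear forms on $V$. They vanish on the $\tau_{v'}$ with $v'\notin S_0$, whereas each $\varphi_\zeta$ is nonzero on some such $\tau_{v'}$. Comparing the eigenvalues of $\gamma$ and using (c), we see that all these forms are linearly independent. Let $V'$ be the vector space with basis $y_v$ $(v\in W)$, $z_\zeta$ $(\zeta\in\mu_P)$, where $\gamma y_v=qy_v$ and $\gamma z_\zeta=q\zeta z_\zeta$. Then
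\[
\pi:V\to V',\qquad\pi(\xi)=\sum_{v\in W}p^{n_v}\psi_v(\xi)\,y_v+p^h\sum_{\zeta\in\mu_P}\varphi_\zeta(\xi)\,z_\zeta
\]
is a $\gamma$-equivariant surjection. Let $B$ be the quotient of $A$ by the ideal generated by $\mathrm{Ker}\,\pi$, so that $B_1=V'$. Elements of $\widehat A$ are now replaced by their images in $\prod_nB_n$.

Let $\mathcal B_n\subset B_n$ be the $O$-lattice spanned by the monomials of degree $n$ in the $y_v$ and $z_\zeta$. For $\xi\in B_n$ with $n\ge1$, put
\[
\ord(\xi)=\sup\{v_p(c):c\in E,\ \xi\in c\,\mathcal B_n\},\qquad w(\xi)=\ord(\xi)+v_p((n-1)!).
\]
The monomials are eigenvectors of $\gamma$. Hence neither the action of $\varLambda$ nor the projection to an eigenspace decreases $w$. If $\xi\in B_i$ and $\xi'\in B_j$ with $i,j\ge1$ and $i+j=n$, then $(i-1)!(j-1)!$ divides $(n-2)!$, and so
\begin{equation}\label{prod}
w(\xi\xi')\ge w(\xi)+w(\xi')+v_p(n-1).
\end{equation}

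Put $x_v=\log\tau_v=\sum_{n\ge1}x_{v,n}$. For $v\in W$, define
\[
s_{v,1}=x_{v,1}=p^h\sum_{\zeta\,:\,v\in W_\zeta}\varDelta_{\zeta,v}(q\zeta)z_\zeta,\qquad
s_{v,n}=\frac{p^{n_v}}{Q_v-Q_v^n}\,[y_v,s_{v,n-1}]\quad(n\ge2).
\]
Since $v_p(Q_v-Q_v^n)=n_v+v_p(n-1)$, there are units $\varepsilon_{v,n}\in\Z_p^\times$ such that
\begin{equation}\label{s}
s_{v,n}=\frac{\varepsilon_{v,n}\,p^h}{(n-1)!}\sum_{\zeta\,:\,v\in W_\zeta}\varDelta_{\zeta,v}(q\zeta)\,\ad(y_v)^{n-1}z_\zeta .
\end{equation}
In particular, $w(s_{v,n})\ge h$ and $\gamma^{P_v}s_{v,n}=Q_v^ns_{v,n}$. The next lemma shows that these are the dominant terms, uniformly in $n$.

\begin{lemma}\label{estimate}
For all $n\ge2$, we have
\begin{enumerate}
\item[{\em (1)}] $w(x_{v,n})\ge\theta$ for $v\in S\setminus W$,
\item[{\em (2)}] $w(x_{v,n}-s_{v,n})\ge\theta$ for $v\in W$,
\item[{\em (3)}] $w(\xi_n)\ge\theta$ if $\xi\in\mathcal I^2$, or if $\xi=\tau_v-1-x_v$ with $v\in S$,
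\item[{\em (4)}] $w(\xi_n)\ge h-a$ for $\xi\in\mathcal I$.
\end{enumerate}
\end{lemma}

\begin{proof}
In degree $1$, the definition of $\pi$ gives $w(\xi_1)\ge n_-$ for $\xi\in\mathcal I$, and
\begin{equation}\label{g1}
w(g_{v,1}-p^{n_v}y_v)\ge h-a\qquad(v\in W).
\end{equation}
We argue by induction on $n$. In particular, we may assume that all components of degree $<n$ of the elements of $\mathcal I$ and of the $x_v$ satisfy $w\ge n_-$.

By (\ref{tame}), $g_v\,\gamma^{P_v}(x_v)=Q_v\,x_v\,g_v$. In degree $n$, this reads
\begin{equation}\label{rec}
(Q_v-\gamma^{P_v})\,x_{v,n}=\sum_{i=1}^{n-1}\big(g_{v,i}\,\gamma^{P_v}(x_{v,n-i})-Q_v\,x_{v,n-i}\,g_{v,i}\big).
\end{equation}
The operator $Q_v-\gamma^{P_v}$ acts on $B_{n,\zeta}$ as $Q_v-Q_v^n\zeta^{P_v}$. This scalar has valuation $n_v+v_p(n-1)$ if $\zeta^{P_v}=1$, and valuation less than $1$ otherwise. Together with (\ref{prod}), this gives
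\begin{equation}\label{div}
w\big((Q_v-\gamma^{P_v})^{-1}(\xi\xi')\big)\ge w(\xi)+w(\xi')-n_v
\end{equation}
for homogeneous $\xi,\xi'$ of positive degrees with sum $n$.

(1) If $v\notin W\cup S_0$, then $x_{v,1}=0$, and hence $x_v=0$ by (\ref{rec}). If $v\in S_0$, then (\ref{rec}) and (\ref{div}) give $w(x_{v,n})\ge2n_--n_0\ge\theta$.

(2) Subtract the identity $(Q_v-\gamma^{P_v})s_{v,n}=p^{n_v}[y_v,s_{v,n-1}]$ from (\ref{rec}). Up to the order of the factors, units, and the action of $\gamma^{P_v}$ on one factor, the remaining products are of the following three kinds. The last column is a lower bound for the sum of the values of $w$ on the two factors, obtained from (\ref{g1}) and the induction hypothesis.
\[
\begin{array}{l|l|l}
\text{first factor}&\text{second factor}&\text{bound}\\ \hline
p^{n_v}(Q_v^j-1)y_v\quad(j=1,\,n-1)&s_{v,n-1}&2n_v+h\\
p^{n_v}y_v&x_{v,n-1}-s_{v,n-1}&n_v+\theta\\
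g_{v,1}-p^{n_v}y_v\ \ (i=1),\quad g_{v,i}\ \ (i\ge2)&x_{v,n-i}&2h-a
\end{array}
\]
Each bound is at least $n_v+\theta$ by (\ref{const}). So (2) follows from (\ref{div}).

(3) For $\xi\in\mathcal I^2$, (\ref{prod}) gives $w(\xi_n)\ge2n_-\ge\theta$. The same bound holds for $\tau_v-1-x_v=\sum_{m\ge2}x_v^m/m!$, since $v_p(m!)\le m-2$ for $m\ge2$.

(4) By (1), (2) and (3), the component of degree $n$ of every $\tau_v-1$ satisfies $w\ge h$. The claim follows from (3) and the first part of (\ref{lin}).
\end{proof}

\begin{lemma}\label{upper}
$H_B(t)\le\big(1-(\dim V')t+r(t)\big)^{-1}$.
\end{lemma}

\begin{proof}
Let $\overline B$ be the reduction of $\bigoplus\mathcal B_n$ modulo the maximal ideal of $O$. It is generated by the $y_v$ and $z_\zeta$, and has the same Hilbert series as $B$. Order these letters so that every $z_\zeta$ is smaller than every $y_v$. Fix $\zeta\in\mu_P$, and let $v_0\in W_\zeta$ be the prime for which $y_{v_0}$ is smallest.

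For $n\ge2$ and $v\in W_\zeta$, put $\eta_v=\varepsilon_{v,n}\varDelta_{\zeta,v}(q\zeta)\,\ad(y_v)^{n-1}z_\zeta$. Take the $(n,\zeta)$-component of the second part of (\ref{lin}). By Lemma \ref{estimate} and (\ref{s}), we get
\[
\sum_{v\in W_\zeta}u_v(q^n\zeta)\,\eta_v\equiv0\pmod{p^{2b+1}\mathcal B_n^{\oplus d}} .
\]
Cramer's rule yields
\[
\varDelta_{\zeta,v_0}(q^n\zeta)\,\eta_v\equiv\varDelta_{\zeta,v}(q^n\zeta)\,\eta_{v_0}\pmod{p^{2b+1}\mathcal B_n}.
\]
By (b), the numbers $\varDelta_{\zeta,v_0}(q^n\zeta)\varDelta_{\zeta,v}(q\zeta)$ and $\varDelta_{\zeta,v}(q^n\zeta)\varDelta_{\zeta,v_0}(q\zeta)$ have the same valuation, which is at most $2b$. Hence, for every $m\ge0$, the elements $\ad(y_v)^mz_\zeta$ and $\ad(y_{v_0})^mz_\zeta$ of $\overline B$ differ by a nonzero scalar factor. Using this for $m$ and $m+1$, we see that
\[
\ad(y_v)\,\ad(y_{v_0})^mz_\zeta\quad\text{is a scalar multiple of}\quad\ad(y_{v_0})^{m+1}z_\zeta
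\]
in $\overline B$. For $v\ne v_0$, this expresses the word
\begin{equation}\label{word}
y_v\,y_{v_0}^m\,z_\zeta\qquad(v\in W_\zeta\setminus\{v_0\},\ m\ge0)
\end{equation}
as a linear combination of lexicographically smaller words of the same length.

As $\zeta$ varies, we obtain $dP$ words (\ref{word}) of each length $\ge2$. Call a word reduced if it contains none of them as a subword. The reduced words span $\overline B$. A word (\ref{word}) contains a letter $z_\zeta$ only at its end, and no proper final segment of it is again such a word. Hence two occurrences of words (\ref{word}) never overlap. It follows that the words of the form (reduced word)(letter) are exactly the nonempty reduced words and the words of the form (reduced word)(word (\ref{word})), each occurring once. So the generating series $Z(t)$ of the reduced words satisfies $(\dim V')\,tZ=Z-1+rZ$, which proves the lemma.
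\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
If $\zeta\notin\mu_P$, then $m_\zeta\le d$ and $V_\zeta=0$ by (a). If $\zeta\in\mu_P$, then $\dim V_\zeta=m_\zeta-d$ by (b) and Lemma \ref{linear}. In particular $\dim V=\lambda$.

Put $V''=\mathrm{Ker}\,\pi$, and let $\widetilde B\subset A$ be a graded complement of the ideal $AV''A$. Induction on the degree of the left factor gives $AV''A=\widetilde BV''A$. Thus $H_A\le H_B+(\dim V'')\,tH_BH_A$. Iterating this and applying Lemma \ref{upper}, we obtain
\[
H_A\le\sum_{j\ge0}\big((\dim V'')t\big)^jH_B^{\,j+1}\le\big(1-(\dim V'+\dim V'')t+r(t)\big)^{-1}=F^{-1}.
\]
Lemma \ref{reduce} now applies.
\end{proof}

%------------------------------------------------------------------------------
\section{Proof of Theorem \ref{main}}

We show that the conditions of Theorem \ref{key} hold for almost all $\m$. Put $K_n=k(\mu_{p^n})$ and $K_\infty=\bigcup K_n$. For large $x$, put $L=\log\log x$, let $\nu$ be the least integer with $[K_\nu:k]\ge L$, and put $\vartheta=L/[K_\nu:k]\in(1/p,1]$. For a finite Galois extension $M/k$, we regard $H_M=\Gal(MK_\infty/K_\infty)$ as a normal subgroup of $\Gal(M/k)$. It contains the Frobenius elements of $v$ whenever $n_v$ is sufficiently large.

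\begin{lemma}\label{mertens}
Fix $M$, a subset $C\subset H_M$ stable under conjugation by $\Gal(M/k)$, an integer $j$, and $0<\delta\le1$. The sum of $1/Nv$ over the primes $v$ with $Nv\le x^\delta$, $n_v\ge\nu-j$ and Frobenius in $C$ is
\[
\frac{|C|}{|H_M|}\,p^j\vartheta+o(1)\qquad(x\to\infty).
\]
\end{lemma}

\begin{proof}
Enlarging $M$, we may assume that $M/\Q$ is Galois. The field $M'=MK_{\nu-j}$ is then Galois over $\Q$. Its degree $n'$ and root discriminant are $O(L)$, so its absolute discriminant $D'$ satisfies $\log D'=O(L\log L)$. For large $x$, the conditions on $n_v$ and on the Frobenius define a union of at most $|H_M|$ conjugacy classes of $\Gal(M'/k)$, of density $\varrho=|C|/(|H_M|[K_{\nu-j}:k])$.

We use the effective Chebotarev theorem (\cite{LO} Theorem 1.3). For $y\ge\exp(10n'(\log D')^2)$, the number of these primes of norm at most $y$ is
\[
\varrho\,\mathrm{Li}(y)+O\big(\varrho\,\mathrm{Li}(y^{\beta_0})\big)+O\Big(y\exp\big(-c_0\sqrt{(\log y)/n'}\,\big)\Big),
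\]
where $c_0>0$ is absolute and $\beta_0$ is the possible exceptional zero of the zeta function of $M'$. By Stark's bound (\cite{LO} Theorem 1.4),
\[
1-\beta_0\gg\min\{(\log D')^{-1},D'^{-1/n'}\}\gg(L\log L)^{-1}.
\]
Partial summation shows that the range $\exp(L^4)<Nv\le x^\delta$ contributes $\varrho(L+O(\log L))+o(1)=\varrho L+o(1)$, which is the asserted value.

In the range $Nv\le\exp(L^4)$, we use only $Nv\equiv1\pmod{p^{\nu-j}}$. By the Brun--Titchmarsh inequality, the primes of degree one contribute $O((\log L)/L)$. The other primes have norm greater than $p^{\nu-j}$, and contribute a tail of a convergent series.
\end{proof}

\begin{lemma}\label{kummer}
For each $c\ge1$, there are a finite Galois extension $M/k$ and an isomorphism of $H_M$ onto a submodule $U_c\subset\varLambda_c^d$ of index dividing $p^a$ with the following properties. Conjugation by $\Gal(M/k)$ acts through $\varLambda_c^\times$. If $n_v$ is sufficiently large, a Frobenius element of $v$ corresponds to a unit multiple of the image of $u_v$ in $\varLambda_c^d$.
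\end{lemma}

\begin{proof}
Let $\overline{\mathcal E}$ be the image of $\mathcal E$ in $k_c^\times/k_c^{\times p^c}$, and put $M=K_{c+e}(\overline{\mathcal E}^{1/p^c})$. Since $\mu_p\not\subset k_c$, we have $H^1(\Gal(K_\infty/k_c),\mu_{p^c})=0$. So Kummer theory gives $H_M\simeq\Hom(\overline{\mathcal E},\Z/p^c)$. The map
\[
f\longmapsto\Big(\epsilon\mapsto\sum_{\sigma\in\Gal(k_c/k)}f(\sigma^{-1}\epsilon)\,\sigma\Big)
\]
identifies $\Hom(\mathcal E\otimes\varLambda_c,\Z/p^c)$ with $\Hom_\varLambda(\mathcal E,\varLambda_c)=\varLambda_c^d$. The image $U_c$ of $H_M$ has index dividing $p^a$ by Lemma \ref{units}, and conjugation acts through $(\Z/p^c)^\times\times\Gal(k_c/k)$. A Frobenius element of $v$ corresponds to the $p^c$-th power residue symbol at a prime of $k_c$ over $v$. The above map sends this symbol to the reduction map $\mathcal E\to(O_{k_c}/v)^\times\otimes\Z/p^c\simeq\varLambda_c$, which is $u_v$ up to a unit.
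\end{proof}

We write $\Pr$ for the proportion among the ideals $\m$ with $N\m\le x$. The number of ideals of norm at most $y$ is asymptotic to a constant multiple of $y$. Hence $\Pr(\mathfrak a\mid\m)=O(1/N\mathfrak a)$ for all $\mathfrak a$. Moreover, let $\mathcal A$ be a condition on the set of prime divisors of $\m$ of norm at most a fixed $x_0$. Then
\begin{equation}\label{indep}
\Pr(\mathcal A\text{ and }\mathfrak a\mid\m)=\frac{\Pr(\mathcal A)+o(1)}{N\mathfrak a}
\end{equation}
uniformly for $\mathfrak a$ with $N\mathfrak a\le\sqrt x$ and without prime factors of norm at most $x_0$. Put
\[
\mathcal P_j=\{\,v\ :\ n_v\ge\nu-j,\ Nv\le x^{1/(4d+4)}\,\}.
\]
We call $\sum1/Nv$ the mass of a set of primes, and use the product mass for tuples. For fixed $j$, (\ref{indep}) has two consequences.
\begin{enumerate}
\item[(I)] If a subset of $\mathcal P_j$ has mass $\sigma$, the number of its members dividing $\m$ has mean $\sigma+o(1)$ and variance at most $\sigma+o(1)$. So this number exceeds $d$ with probability as close to $1$ as we wish, provided that $\sigma$ is large.
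\item[(II)] Consider a set, of mass $\sigma$, of tuples of at most $2d+2$ distinct primes in $\mathcal P_j$. The probability that $\mathcal A$ holds and that all the primes of one of these tuples divide $\m$ is at most $\sigma\Pr(\mathcal A)+o(1)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\varepsilon>0$. We choose constants $j_1,c,j_2,m,x_0$ in this order, independently of $x$. In each of the four steps below, we discard a set of $\m$ of probability at most $\varepsilon+o(1)$. Throughout, $x$ is large.

\medskip
\emph{Step 1.} Let $W'$ consist of $d+1$ primes of $S(\m)$ with the largest values of $n_v$. By Lemma \ref{mertens}, $\m$ has a prime divisor with $n_v\ge\nu+j_1$ with probability $O(p^{-j_1})+o(1)$. It has a prime divisor outside $\mathcal P_{j_1}$ with $n_v\ge\nu-j_1$ with probability $o(1)$. Taking $j_1$ large and using (I), we may therefore assume that $W'$ exists, that $W'\subset\mathcal P_{j_1}$, and that $n_v<\nu+j_1$ for all $v\in S(\m)$.

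\medskip
\emph{Step 2.} Put $T=\gamma-1$. Let $\delta_c$ be the proportion of the $d\times d$ matrices over $\varLambda_c/p=\F_p[T]/(T^{p^c})$ with determinant $0$. The singular matrices over $\F_p[[T]]$ have Haar measure zero, so $\delta_c\to0$. By Lemmas \ref{mertens} and \ref{kummer}, the $d$-tuples in $\mathcal P_{j_1}$ with $\det(u_{v_1},\dots,u_{v_d})\in(p,T^{p^c})$ have mass at most $p^{(j_1+a)d}\delta_c+o(1)$. Choose $c>a$ with $p^{(j_1+a)d}\delta_c<\varepsilon$. By (II), we may assume that every $d\times d$ minor $\varDelta$ of $(u_v)_{v\in W'}$ is nonzero modulo $p$ and has Weierstrass degree $\deg\varDelta<p^c$.

Let $\zeta$ be a root of unity of $p$-power order greater than $p^c$. Then $v_p(q^n\zeta-1)=v_p(\zeta-1)<p^{-c}$, and so
\begin{equation}\label{high}
v_p(\varDelta(q^n\zeta))=(\deg\varDelta)\,v_p(\zeta-1)<1\qquad\text{for all $n$.}
\end{equation}
Note that $P\ge p^{\nu-j_1-e}\ge p^c$. If $\zeta\in\mu_P$, then (\ref{high}) shows that $W_\zeta=W'$ satisfies (b) with $b=1$. If $\zeta\notin\mu_P$, there are at most $d$ primes $v\in S(\m)$ with $\zeta^{P_v}=1$, and they lie in $W'$. Their vectors $u_v(q\zeta)$ are linearly independent by (\ref{high}), so $V_\zeta=0$ by Lemma \ref{linear}. This proves (a).

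\medskip
\emph{Step 3.} Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\varLambda_c^d$, and $\mathbf e_0$ their sum. The sets $\varLambda_c^\times p^a\mathbf e_i$ are contained in $U_c$. By Lemmas \ref{mertens} and \ref{kummer}, the primes $v\in\mathcal P_{j_2}$ for which $u_v$ lies in a given one of these sets have mass at least $p^{j_2-1}/|U_c|+o(1)$. Take $j_2\ge j_1$ large. By (I), we may assume that $\m$ is divisible by distinct primes $v_0,\dots,v_d\in\mathcal P_{j_2}$ with $u_{v_i}\in\varLambda_c^\times p^a\mathbf e_i$ in $\varLambda_c^d$. Let $W''$ be the set of these primes.

If $\zeta^{p^c}=1$, then $\zeta^{P_{v_i}}=1$, and $u_{v_i}(q^n\zeta)$ is congruent modulo $p^c$ to a unit multiple of $p^a\mathbf e_i$. As $c>a$, every $d\times d$ minor of $(u_v(q^n\zeta))_{v\in W''}$ has valuation exactly $ad$. We take $W_\zeta=W''$ for these $\zeta$. Thus (b) holds with $W=W'\cup W''$ and $b=\max\{1,ad\}$.

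\medskip
\emph{Step 4.} Choose $m$ with $\sum_{i=1}^{2d+2}p^{ij_2}p^{i-m}<\varepsilon/2$. The sum of $1/Nv$ over all $v$ with $Nv\equiv1\pmod p$ diverges. So there is $x_0$ such that $S(\m)$ contains $m+d$ primes of norm at most $x_0$, except with probability $\varepsilon/2+o(1)$. Let $S_0$ consist of the first $m+d$ of them in a fixed enumeration. There are finitely many possibilities for $S_0$, and each is disjoint from $\mathcal P_{j_2}$.

For each possibility, (\ref{ray}) shows that $X'_{S_0}/(\gamma-q)$ has rank at least $m$. Fix a surjection $\psi:X'_{S_0}\to\Z_p(\kappa)^m$. Its reduction modulo $p$ cuts out an extension of $k_\infty$ whose Galois group over $k$ is $\F_p^m\times\varGamma$. Let $M/k$ be the maximal subextension of exponent $p$. Then $H_M=\F_p^m$. For $v\in S(\m)\cap\mathcal P_{j_2}$, the decomposition group of $v$ in $\Gal(M/k)$ is generated by the image of $g_v\gamma^{P_v}$, which is $\psi(g_v)\bmod p$.

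The proportion of linearly dependent $i$-tuples in $\F_p^m$ is at most $p^{i-m}$. Apply Lemma \ref{mertens} to $M$, and (II) to the condition $\mathcal A$ that $S_0$ is the given set, and sum over the possibilities for $S_0$. We find that, except with probability $\varepsilon/2+o(1)$, the vectors $\psi(g_v)$ $(v\in W)$ are linearly independent modulo $p$. They then form part of a basis of $\Z_p^m$, and the corresponding coordinates of $\psi$ satisfy (c).

\medskip
Finally, $2n_--n_+\ge\nu-2j_2-j_1$ tends to infinity with $x$, while $n_0$, $a$ and $b$ are bounded. Hence (d) holds. By Theorem \ref{key}, the ideals $\m$ for which one of (i)--(iii) fails have upper density at most $4\varepsilon$. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

%------------------------------------------------------------------------------
\section{An explicit family}

The conditions of Theorem \ref{key} can be checked by hand in small cases. The following proposition includes Example \ref{ex}.

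\begin{proposition}
Put $p=3$ and $k=\Q$. If $S$ contains $7,13,61,109,379$ and at most one prime number congruent to $1$ modulo $81$, then {\em (i)--(iii)} of Theorem \ref{main} hold with $P=9$.
\end{proposition}

\begin{proof}
Here $d=e=1$ and $a=0$. Take $W=W_\zeta=\{109,379\}$, $S_0=\{7,13,61\}$ and $b=0$. Then $P=9$, $n_-=n_+=3$ and $n_0=1$, so (d) holds.

Let $\zeta\notin\mu_9$. If no $\ell\in S$ satisfies $\zeta^{P_\ell}=1$, then $V_\zeta=0$. Otherwise there is exactly one such $\ell$, and $V_\zeta$ is an eigenspace of $X_{\{\ell\}}\otimes E$ by Lemma \ref{linear}. The module $X_{\{\ell\}}$ over $\Q_\infty$ is finite for every $\ell\ne p$ by \cite{IMO} Theorem 3.1. This proves (a).

By the proof of Lemma \ref{units}, $\mathcal E/(\gamma-1)\simeq\Z[1/3]^\times\otimes\Z_3$, which is generated by $3$. Hence $u_\ell\in\varLambda^\times$ if and only if $3$ is not a cube modulo $\ell$. If $4\ell=y^2+27z^2$, this is equivalent to $3\nmid z$. Since $4\cdot109=2^2+27\cdot4^2$ and $4\cdot379=29^2+27\cdot5^2$, we obtain (b).

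As $3$ is not a cube modulo $7$, (\ref{ray}) gives $X'_{S_0}\simeq\Z_3(\kappa)^2$. Its reduction modulo $3$ is the quotient of $(\Z/(7\cdot13\cdot61))^\times\otimes\F_3$ by the class of $3$. For $\ell\in W$, the image of $g_\ell$ is the class of $\ell$ up to sign, as in Step 4. With respect to the primitive roots $3,2,2$ modulo $7,13,61$, the indices of $3$, $109$ and $379$ modulo $3$ are $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. These vectors are linearly independent over $\F_3$, which gives (c).
\end{proof}

%------------------------------------------------------------------------------
\end{document}
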